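\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,bm}
\begin{document}

\title{Superstatistics as the exact state of a conservative cascade: A solvable model of turbulent intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a turbulent cascade, energy passes between scales through fluctuating currents, and the resulting stationary state is often approximated by a superstatistics. We construct a shell cascade for which this description is exact. Its currents conserve energy, have Kolmogorov's dimensional scaling and contain Gaussian white noise of arbitrary strength. We prove that it relaxes from every initial state to a unique quasi-equilibrium state with constant mean flux, and we give the joint distribution of all shells in closed form. In the simplest case this is a mixture of Boltzmann distributions, in which the ratios of each shell's energy to the energy of the smaller scales are independent and follow a Tsallis escort distribution. The structure functions are then exact power laws at all orders, with exponents $\zeta_m=\log_\lambda[1+(\lambda-1)m/3]$, where $\lambda$ is the shell ratio. The solution extends to a dense class of multiplier distributions. It rests on a coupling of small scales to the strain of larger ones, and we prove that without a coupling of unbounded range such a state must have Kolmogorov exponents.
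\end{abstract}

\maketitle

\section{Introduction}

Velocity differences in fully developed turbulence are well described by superpositions of equilibrium distributions with a fluctuating temperature \cite{Castaing,Beck}, known as superstatistics \cite{Cohen}. Mehrafarin \cite{Mehrafarin} proposed that these describe quasi-equilibrium states, in which the net current into a system fluctuates but vanishes on average. By adding white noise to a linearized relaxation law, he obtained the Tsallis escort $q$-distribution and, from it, a corrected log-normal spectrum for the structure functions. That theory treats each scale separately, so the energy lost by one scale is not received by another. It takes the power laws of orders two and four as input, holds to leading order in $q-1$, and has no moments beyond an order of about sixteen. Hierarchical theories \cite{Salazar,Ruelle} couple the scales, but rely on each scale equilibrating with a frozen larger one. In this report we ask whether a dynamics that conserves energy can have an intermittent superstatistics as its exact stationary state.

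The existing solvable models each meet part of this demand. Exact mixtures of Boltzmann distributions have been found for heat-conducting chains \cite{DeMasi,Carinci}, which have no cascade of scales. Bertin's solvable cascade \cite{Bertin} has a factorized stationary state, with no correlations between scales. Mailybaev's solvable shell model \cite{Mailybaev1} has rigorous anomalous exponents, but gives up energy conservation. Conservative models on trees have ensembles of exact intermittent solutions \cite{Ajzner}, but these are static and the ensemble is chosen by hand. Cascades with noisy conserved currents go back to Eggers \cite{Eggers}. Their exponents have been obtained numerically \cite{Zirilli} or by perturbation theory, most recently to second order in the noise amplitude under a hypothesis of restored hidden symmetry \cite{Mailybaev2}. There is also an obstacle: the independent multipliers that would make a cascade solvable \cite{BBP} were found to be incompatible with the dynamics of the Sabra shell model \cite{Eyink}.

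We consider shells $n=0,\ldots,N$ with wave numbers $k_n=k_0\lambda^n$, $\lambda>1$, and kinetic energies per unit mass $X_n>0$. The energy held by shell $n$ and all smaller scales is $Y_n=X_n+\cdots+X_N$. The fraction of it that lies below shell $n$ is the breakdown coefficient, or multiplier, $b_n=Y_{n+1}/Y_n$ ($n<N$). The energies evolve by
\begin{equation}
\dot X_n=\Pi_n-\Pi_{n+1}, \label{balance}
\end{equation}
so that the total energy changes only through the injection $\Pi_0$ and the dissipation $\Pi_{N+1}$. We take
\begin{equation}
\Pi_n=\Phi_n+Y_n\sum_{j<n}\sigma_j+I_n\quad(0\le n\le N),\qquad \Pi_{N+1}=\Phi_N,\qquad \Phi_n=k_nY_n^{3/2}. \label{current}
\end{equation}
Here $\Phi_n$ is Kolmogorov's local current, and $\Phi_N=k_NX_N^{3/2}$ acts as an eddy viscosity on the last shell. The term $I_n$ is an Onsager current with Gaussian white noise. The middle term is the small-scale energy times the strain rate of the larger scales: through it, shell $j$ gives energy to each smaller scale $i$ at the rate $\sigma_jX_i$. The simplest choice of strain that we shall solve is
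\begin{equation}
\sigma_j=\tfrac23(\lambda-1)k_j\Big[B_j\big(Y_j^{3/2}-Y_{j+1}^{3/2}\big)-\tfrac32Y_j^{1/2}\Big],\qquad B_j=P_0+\sum_{i=1}^{j}\frac1{Y_i}, \label{simple}
\end{equation}
where $P_0>0$ is the inverse temperature of the environment.

In Sec.~II we prove that this system has a unique, globally attracting stationary state, and that this state is exactly a superstatistics. The ratios $X_n/Y_{n+1}$ are independent and have the escort distribution with $q=1+\frac23(\lambda-1)$. There is no linearization, weak-noise limit or separation of time scales. The proof covers a whole class of strains, one for each multiplier distribution in a dense family. In Sec.~III we derive the constant mean flux and the structure functions of all orders, show that the strain decays as a power of the scale ratio, and prove that no currents of finite range can produce such a state. To our knowledge, this is the first energy-conserving shell dynamics whose unique attracting state is known in closed form and has anomalous exponents.

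The strain is designed to make the model solvable, and is not derived from the Navier-Stokes equations. The difficulty in the design is the flux. Any smooth distribution is formally stationary under its own reversible Langevin dynamics, but that dynamics transports no energy on average. What we construct is an irreversible, conservative and scale-invariant transport that leaves an intermittent distribution unchanged.

\section{Conserved currents: relaxation to an exact superstatistics}

Let $f$ be a probability density on $(0,1)$ of the form
\begin{equation}
f(b)=b^{a-1}(1-b)^{c-1}h(b),\qquad a,c>0, \label{class}
\end{equation}
with $h$ smooth and positive on $[0,1]$. Writing $M(s)=\int_0^1b^sf(b)\,db$, we require
\begin{equation}
\lambda M(\tfrac32)=1, \label{flux}
\end{equation}
so that each $f$ is admissible for exactly one shell ratio. We use $Y_0>\cdots>Y_N>0$ as coordinates; the change from the $X_n$ has unit Jacobian. Put $\partial_n=\partial/\partial Y_n$ and $T_n=\partial_0+\cdots+\partial_n$, and define
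\begin{equation}
\rho_n=\frac{P_0^{a+1}Y_0^ae^{-P_0Y_0}}{\Gamma(a+1)}\prod_{j<n}\frac{f(b_j)}{Y_j},\qquad \rho=\rho_N. \label{rho}
\end{equation}
Under $\rho$, the variables $Y_0,b_0,\ldots,b_{N-1}$ are independent, $Y_0$ is $\Gamma$-distributed, and each $b_n$ has density $f$.

The currents are built from the functions
\[
G(b)=\int_0^b(1-\lambda y^{3/2})f(y)\,dy,\qquad \psi(b)=\frac{G(b)}{bf(b)},\qquad \kappa(b)=b(1-b)\frac{f'(b)}{f(b)}.
\]
Condition (\ref{flux}) says that $G(1)=0$. Hence $G=O(b^a)$ near $0$ and $G=O((1-b)^c)$ near $1$, and by (\ref{class})
\begin{equation}
|\psi(b)|\le C(1-b),\qquad |\kappa(b)|\le C. \label{bounds}
\end{equation}
Since $T_nb_j=(1-b_j)/Y_j$ for $j<n$, we have
\begin{equation}
Q_n\equiv-T_n\ln\rho_n=P_0-\frac a{Y_0}+\sum_{j<n}\left[\frac1{Y_j}-\frac{\kappa(b_j)}{Y_{j+1}}\right]. \label{Q}
\end{equation}
The strain in (\ref{current}) is defined, for $0\le n<N$, by
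\begin{equation}
\sigma_n=k_nY_n^{1/2}\Big[1-\lambda b_n^{3/2}+\big(Y_nQ_n-\tfrac32\big)\psi(b_n)\Big]. \label{strain}
\end{equation}
The Onsager current is, in the It\^o convention,
\begin{equation}
I_n=\ell_nF_n+\partial_n\ell_n+\sqrt{2\ell_n}\,\xi_n(t),\qquad \langle\xi_n(t)\xi_j(t')\rangle=\delta_{nj}\delta(t-t'), \label{onsager}
\end{equation}
with kinetic coefficients $\ell_0=Dk_0X_0^2Y_0^{1/2}$ and $\ell_n=Dk_nX_{n-1}^2X_n^2Y_{n-1}^{-3/2}$ for $n\ge1$. The noise strength $D>0$ is arbitrary. The affinity is $F_n=\partial_n\ln\rho$, that is,
\begin{equation}
F_n=\kappa(b_{n-1})\left(\frac1{X_{n-1}}+\frac1{Y_n}\right)-\frac{\kappa(b_n)}{X_n}-\frac1{Y_n}. \label{affinity}
\end{equation}
For $n=0$ the first term is replaced by $a/Y_0-P_0$, and for $n=N$ the last two terms are absent.

These equations have the two scaling symmetries of an inviscid cascade. They are invariant under $X\to\gamma^2X$, $t\to t/\gamma$, $P_0\to P_0/\gamma^2$. They are also invariant under a shift of the shell index with time rescaled by $\lambda$, apart from the terms that come from the two ends of the chain. Our central result is the following.

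\textit{Let $f$ satisfy (\ref{class}) and (\ref{flux}), and let $N\ge1$ and $D>0$. From any initial state with positive energies, the solution of (\ref{balance}) exists for all times and its energies remain positive. Its distribution converges in total variation to $\rho$, which is the only stationary distribution with positive energies. The time average of any continuous $\rho$-integrable observable converges almost surely to its average over $\rho$.}

We first show that $\rho$ solves the stationary Fokker-Planck equation. Summing (\ref{balance}) gives $\dot Y_n=\Pi_n-\Phi_N$, so that
\begin{equation}
\partial_tp=\sum_{n=0}^N\partial_n\Big[-V_np+\ell_n\rho\,\partial_n\frac p\rho\Big],\qquad V_n=\Phi_n-\Phi_N+Y_n\sum_{j<n}\sigma_j. \label{FP}
\end{equation}
The terms in $\ell_n$ vanish for $p=\rho$, and it remains to prove that $\sum_n\partial_n(V_n\rho)=0$. For $j<N$, introduce
\[
U_j=\Phi_j\psi(b_j)\rho=k_jY_j^{3/2}\rho_j\,G(b_j)\,E_j,\qquad E_j=\frac1{Y_{j+1}}\prod_{j<i<N}\frac{f(b_i)}{Y_i},
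\]
and note that $\rho=\rho_j\,b_jf(b_j)E_j$. The factor $E_j$ depends only on $Y_{j+1},\ldots,Y_N$, while $T_jY_j=1$ and $T_jb_j=-b_j/Y_j$. Therefore
\begin{equation}
T_jU_j=k_jY_j^{1/2}\rho_jE_j\Big[\big(\tfrac32-Y_jQ_j\big)G(b_j)-b_jG'(b_j)\Big]=-\sigma_j\rho. \label{id1}
\end{equation}
Moreover, $E_j$ is homogeneous of degree $-(N-j)$ in its $N-j$ variables, so Euler's relation gives $\sum_{n>j}\partial_n(Y_nE_j)=0$. In the same operation on $U_j$, only the derivative of $G$ survives:
\begin{equation}
\sum_{n>j}\partial_n(Y_nU_j)=k_jY_j^{3/2}\rho_jE_j\,b_jG'(b_j)=(\Phi_j-\Phi_{j+1})\rho. \label{id2}
\end{equation}
The operators in (\ref{id1}) and (\ref{id2}) act on disjoint sets of variables and commute. It follows that $\sum_{n>j}\partial_n(Y_n\sigma_j\rho)=-T_j[(\Phi_j-\Phi_{j+1})\rho]$. Hence
\begin{equation}
\sum_{n=0}^N\partial_n(V_n\rho)=\sum_{n=0}^N\partial_n(\Phi_n\rho)-T_N(\Phi_N\rho)-\sum_{j=0}^{N-1}T_j\big[(\Phi_j-\Phi_{j+1})\rho\big]=0. \label{telescope}
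\end{equation}
The last step is a summation by parts, using $T_0=\partial_0$ and $T_j-T_{j-1}=\partial_j$. Telescoping arguments of a different form underlie the solution of the heat-conducting chain of Ref.~\cite{Carinci}.

We next show that no probability escapes to zero or infinite energy. This is where the condition (\ref{flux}) is needed. In this part of the proof, energies are measured in units of $1/P_0$, and $C$ may depend on all parameters, including $N$. Substituting (\ref{strain}), we find for $n<N$
\[
V_n-V_{n+1}=X_n\left\{\sum_{j<n}\sigma_j+k_nY_n^{1/2}\left[1-\lambda b_n^{3/2}-\big(Y_nQ_n-\tfrac32\big)\frac{b_n\psi(b_n)}{1-b_n}\right]\right\},
\]
while $V_N=X_N\sum_{j<N}\sigma_j$. Equations (\ref{bounds}) and (\ref{Q}) give $Y_n|Q_n|\le C(1+Y_0)$, so these expressions are bounded by $CX_n(1+Y_0)^{3/2}$. For $n\ge1$, both $|F_n|$ and $|\partial_n\ln\ell_n|$ are at most $C(1/X_{n-1}+1/X_n)$. With $\mu_n=\min(X_{n-1},X_n)$, this yields
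\[
|\ell_nF_n+\partial_n\ell_n|\le C\mu_nY_0^{1/2},\qquad \ell_n\le C\mu_n^2Y_0^{1/2}.
\]
For $n=0$ the same bounds hold with $\mu_0=X_0$ and an extra factor $1+Y_0$ in the first. Thus the drift of $X_n$ is at most $CX_n(1+Y_0)^{3/2}$ in magnitude, and its diffusion coefficient is at most $CX_n^2Y_0^{1/2}$. If $\mathcal L$ is the generator of the process and $W=\sum_n(X_n-\ln X_n)$, then
\[
|\mathcal LW|\le C(1+Y_0)^{5/2}.
\]
Both $W$ and $\mathcal LW$ are therefore integrable with respect to $\rho$.

For large $K$, the set $\{W<K\}$ is a smooth convex domain with compact closure inside the positive orthant. The coefficients of (\ref{FP}) are smooth there, and its diffusion matrix $\mathrm{diag}(\ell_n)$ is positive definite. Start the process from $\rho$, and let $\tau_K$ be the first time at which $W\ge K$. The density $p_K$ of the paths with $t<\tau_K$ solves (\ref{FP}) with zero boundary values. By (\ref{telescope}), $p_K/\rho$ solves a parabolic equation with no zeroth-order term, and the maximum principle gives $p_K\le\rho$. It\^o's formula now implies
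\[
K\,\mathrm{Prob}(\tau_K\le t)\le\int W\rho+t\int|\mathcal LW|\,\rho<\infty .
\]
Letting $K\to\infty$, we see that the probability of escape in finite time is zero for almost every initial state. As a function of the initial state, this probability is $\mathcal L$-harmonic by the strong Markov property. It is thus continuous, and so vanishes everywhere. Finally, when the process starts from $\rho$, its density at time $t$ is at most $\rho$ and has total mass one. It therefore equals $\rho$.

A nondegenerate diffusion with smooth coefficients on a connected domain has transition probabilities equivalent to Lebesgue measure. Doob's theorem \cite{Kulik} states that if a Markov chain has mutually equivalent transition probabilities and a stationary distribution, then that distribution is unique and is approached in total variation from every initial state. We apply it to the process at integer times, and note that the distance to $\rho$ cannot increase in between. The statement on time averages follows from Birkhoff's theorem, since the distribution at any positive time is absolutely continuous with respect to $\rho$. This completes the proof.

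We now take the simplest member of the class, $f(b)=ab^{a-1}$. Then $M(s)=a/(a+s)$, and (\ref{flux}) fixes
\begin{equation}
a=\frac3{2(\lambda-1)}. \label{a}
\end{equation}
One finds $\psi=(1-b^{3/2})/a$, $\kappa=(a-1)(1-b)$ and $Q_n=B_n-a/Y_n$, so that (\ref{strain}) reduces to (\ref{simple}). The affinities are $F_0=-P_0$, $F_N=(a-1)/Y_N$, and $F_n=-1/Y_n$ otherwise. The stationary state is
\begin{equation}
\rho=\frac{a^NP_0^{a+1}}{\Gamma(a+1)}\,\frac{X_N^a\,e^{-P_0Y_0}}{Y_1Y_2\cdots Y_N}. \label{explicit}
\end{equation}
Its multipliers have the stick-breaking (GEM) law of population genetics, for which reversible diffusions are known \cite{Feng}.

To exhibit the superstatistics, write $1/Y_n=\int_{P_{n-1}}^\infty e^{-(P_n-P_{n-1})Y_n}dP_n$ for $n=1,\ldots,N$. Since $P_0Y_0+\sum_{n\ge1}(P_n-P_{n-1})Y_n=\sum_nP_nX_n$, equation (\ref{explicit}) becomes
\begin{equation}
\rho=\int_{P_0<P_1<\cdots<P_N}\left[\prod_{n=0}^{N-1}P_ne^{-P_nX_n}\right]\frac{P_N^{a+1}X_N^ae^{-P_NX_N}}{\Gamma(a+1)}\prod_{n=1}^Na\left(\frac{P_{n-1}}{P_n}\right)^a\frac{dP_n}{P_n}. \label{super}
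\end{equation}
Given the inverse temperatures $P_n$, the shells are independent and Boltzmann distributed. The density of states is constant, except in the dissipating shell, where it is $X_N^a$. The ratios $P_{n-1}/P_n$ are independent with density $f$, and the quantity $B_n$ in (\ref{simple}) is the conditional mean of $P_n$ given the energies. For a single shell with $1\le n<N$,
\begin{equation}
p_n(X)=\int_{P_0}^\infty Pe^{-PX}\,\frac{a^n}{(n-1)!}\left(\ln\frac P{P_0}\right)^{n-1}\left(\frac{P_0}P\right)^a\frac{dP}P . \label{marginal}
\end{equation}
This is the marginalization formula used in Ref.~\cite{Mehrafarin}, here obtained as a consequence of the equations of motion.

The Tsallis distribution appears when the energy of a shell is measured in units of the energy below it. The variables $x_n=X_n/Y_{n+1}=1/b_n-1$ are independent, with density
\begin{equation}
p(x)=a\big[1+(q-1)ax\big]^{-\frac q{q-1}},\qquad q=1+\frac1a=1+\frac23(\lambda-1). \label{escort}
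\end{equation}
This is the escort distribution, exactly and at every scale. Its index does not depend on the noise strength, being fixed by the flux condition (\ref{flux}). Its power-law tail comes from small values of $Y_{n+1}$, and places no limit on the moments of the energies themselves.

\section{The turbulent cascade as a solvable quasi-equilibrium state}

We return to a general $f$, and denote stationary averages by $\langle\cdot\rangle$. By independence and (\ref{flux}), $\langle\Phi_n\rangle=k_0\langle Y_0^{3/2}\rangle$ for every $n$. The drift and diffusion coefficients of $Y_n$ are polynomially bounded, so stationarity gives $\langle\Pi_n\rangle=\langle\Phi_N\rangle$. Thus
\begin{equation}
\langle\Pi_0\rangle=\cdots=\langle\Pi_{N+1}\rangle=\varepsilon,\qquad \varepsilon=k_0P_0^{-3/2}\,\frac{\Gamma(a+\frac52)}{\Gamma(a+1)}. \label{epsilon}
\end{equation}
This is the counterpart of the four-fifths law. The net current into each shell has zero mean, which is the quasi-equilibrium condition, while the flux through the shell is positive. The mean dissipation is independent of the cutoff $N$, so the model has a dissipative anomaly.

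Let $u_n=\sqrt{2X_n}$ be the velocity amplitude at the scale $r_n=1/k_n$, and let $L=1/k_0$. For $n<N$ we have $X_n=Y_0b_0\cdots b_{n-1}(1-b_n)$, and hence, for every real $m\ge0$,
\begin{equation}
\langle u_n^m\rangle=\langle u_0^m\rangle\left(\frac{r_n}L\right)^{\zeta_m},\qquad \zeta_m=-\frac{\ln M(m/2)}{\ln\lambda}. \label{structure}
\end{equation}
There are no corrections from either end of the chain. Because $0<b_n<1$, the exponents increase strictly with $m$. The intermittency exponents $\eta_m=\zeta_m-m/3$ therefore obey the Novikov inequality $\eta_m+m>0$ \cite{Novikov} for all $m>0$. The spectrum is strictly concave, since $\ln M$ is strictly convex, and $\zeta_3=1$ by (\ref{flux}). The same factorization makes the fusion rules \cite{Lvov} exact: for $n<j<N$, the moment $\langle u_n^mu_j^{m'}\rangle$ is a constant times $(r_n/L)^{\zeta_{m+m'}}(r_j/r_n)^{\zeta_{m'}}$. The densities (\ref{class}) are weakly dense among distributions on $[0,1]$. Any spectrum generated by independent breakdown coefficients with $\zeta_3=1$ can thus be approximated as closely as desired, at finitely many orders, by one of these dynamics.

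For the escort case (\ref{escort}), we have $\langle u_0^m\rangle=\Gamma(\frac m2+1)(2/P_0)^{m/2}$ and
\begin{equation}
\zeta_m=\frac{\ln\left[1+(\lambda-1)m/3\right]}{\ln\lambda}. \label{zeta}
\end{equation}
The shell ratio is the only parameter, and Kolmogorov's $m/3$ is recovered as $\lambda\to1$. The normalized moments are
\begin{equation}
\frac{\langle u_n^m\rangle}{\langle u_n^2\rangle^{m/2}}=\Gamma\Big(\frac m2+1\Big)\left[\frac{q^{m/2}}{1+(q-1)m/2}\right]^n. \label{normalized}
\end{equation}
At fixed $m$, the logarithm of the square bracket is $\frac18m(m-2)(q-1)^2+O((q-1)^3)$. The moment formula $\Gamma(\frac m2+1)\,q(r)^{m(m-2)/8}$ of Ref.~\cite{Mehrafarin} is thus the leading term of (\ref{normalized}), with $\ln q(r_n)=n(q-1)^2$. It is this quadratic truncation that makes the exponents decrease at high orders.

Although the strain couples each shell to all larger scales, the transfer is local in the usual sense. By (\ref{bounds}), (\ref{Q}) and (\ref{strain}),
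\[
|\sigma_j|\le Ck_jY_j^{1/2}\Big(1+P_0Y_j+\sum_{i\le j}\frac{Y_j}{Y_i}\Big),
\]
where $C$ now depends only on $f$. Put $\theta=\lambda M(\frac52)$, which is less than one by (\ref{flux}). Then $k_j\langle Y_j^{5/2}/Y_i\rangle=\varepsilon\theta^{j-i}$ and $k_jP_0\langle Y_j^{5/2}\rangle=(a+\frac52)\varepsilon\theta^j$. The ratio $Y_n/Y_j$ is independent of $Y_0,\ldots,Y_j$ and has mean $M(1)^{n-j}$. Summing the geometric series, we obtain
\begin{equation}
\langle Y_n|\sigma_j|\rangle\le C\varepsilon\left(\frac{k_j}{k_n}\right)^{\zeta_2},\qquad j<n, \label{local}
\end{equation}
uniformly in $N$. Distant scales therefore contribute to the flux only through a power of the scale ratio, as they do in the locality estimates for the Navier-Stokes cascade \cite{Eyink2}.

This weak long-range coupling cannot be dispensed with. Eyink, Chen and Chen \cite{Eyink} found by theory and simulation that the multipliers of the Sabra model cannot be independent. We prove a statement of this type for breakdown coefficients and general currents of finite range $R\ge1$. Let $N\ge3R+4$ and suppose that, for $R\le n\le N-R-1$,
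\begin{equation}
\Pi_n=k_nY_{n-R}^{3/2}\,\varphi(b_{n-R},\ldots,b_{n+R})+k_n^{1/2}Y_{n-R}^{5/4}\,\chi(b_{n-R},\ldots,b_{n+R})\,\xi_n, \label{finite}
\end{equation}
where $\varphi$ and $\chi$ are bounded and the $\xi_n$ are independent white noises. The remaining currents are arbitrary. This form includes the terms $\Phi_n$ and $I_n$ above. It also includes every scale-invariant current whose drift and noise amplitude are continuous functions of $X_{n-R},\ldots,X_{n+R}\ge0$.

\textit{Suppose that (\ref{balance}) with the currents (\ref{finite}) has a stationary solution with positive energies and nonzero mean flux, in which $Y_0$ has finite moments, $Y_0,b_0,b_1,\ldots$ are independent, and the $b_n$ are identically distributed. Then $b_n=\lambda^{-2/3}$ almost surely, and $\zeta_m=m/3$.}

To see this, let $\pi_n$ denote the first term of (\ref{finite}), put $M(s)=\langle b^s\rangle$, and take $j=2R+2$ and $s\ge2$. By It\^o's formula, the drift of $X_j^s$ is $k_jY_{j-R}^{s+1/2}H$, where $H$ is a bounded function of $b_{j-R},\ldots,b_{j+R+1}$. All drifts and noise amplitudes that occur here have finite moments, so the drifts average to zero. Since $H$ is independent of $Y_{j-R}$, we get $\langle H\rangle=0$. Now consider $X_RX_j^s$. Its two factors are driven by different noises, and $H$ is also independent of $X_RY_{j-R}^{s+1/2}$. Its stationarity therefore reduces to
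\[
\langle X_j^s\pi_R\rangle=\langle X_j^s\pi_{R+1}\rangle .
\]
Define $A(s)=\langle\varphi(b_0,\ldots,b_{2R})(b_0\cdots b_{2R})^s\rangle$. The two sides have the common factor $k_R\langle Y_0^{s+3/2}\rangle\langle(1-b)^s\rangle A(s)$, which is multiplied by $M(s)$ on the left and by $\lambda M(s+\frac32)$ on the right. Hence
\begin{equation}
A(s)\big[M(s)-\lambda M(s+\tfrac32)\big]=0,\qquad s\ge2. \label{obstruction}
\end{equation}
The function $A$ is analytic for $\mathrm{Re}\,s>0$ and continuous at $s=0$. Also $A(0)\ne0$, because the mean flux is $k_R\langle Y_0^{3/2}\rangle A(0)$. The zeros of $A$ are thus isolated, and $M(s+\frac32)/M(s)=1/\lambda$ for all $s\ge2$. Unless $b$ is constant, $\ln M$ is strictly convex and this ratio is strictly increasing. Therefore $b=\lambda^{-2/3}$, as claimed. Intermittency with independent breakdown coefficients is impossible for the currents (\ref{finite}), and becomes possible once couplings of the size (\ref{local}) are admitted.

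Finally, Table~\ref{tab} compares (\ref{zeta}) with experiment for the fitted value $\lambda=4/3$, which corresponds to $q=11/9$ and $\zeta_m=\ln(1+m/9)/\ln(4/3)$. The formula reproduces the values of Ref.~\cite{Benzi} to two decimals for $m\le7$, and is within $0.07$ of those of Ref.~\cite{Anselmet}. A logarithmic spectrum of this kind belongs to the family of log-gamma models, proposed phenomenologically by Saito \cite{Saito}, and the She-Leveque formula \cite{She} fits these data equally well. The table therefore does not select (\ref{zeta}) for real fluids. It shows that a spectrum as realistic as these can be the exact solution of an energy-conserving dynamics.

\begin{table}
\caption{The exponents $\zeta_m$ from equation (\ref{zeta}) with $\lambda=4/3$, from two earlier theories, and from experiment. The experimental values are quoted as tabulated in Ref.~\cite{Mehrafarin}.}
\begin{ruledtabular}
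\begin{tabular}{cccccc}
$m$ & Eq.~(\ref{zeta}) & Theory \cite{Mehrafarin} & Theory \cite{She} & Expt.~\cite{Benzi} & Expt.~\cite{Anselmet}\\
\hline
1&0.37&0.36&0.36&0.37&--\\
2&0.70&0.69&0.70&0.70&0.71\\
3&1&1.00&1&1.00&1\\
4&1.28&1.29&1.28&1.28&1.33\\
5&1.54&1.56&1.54&1.54&1.54\\
6&1.78&1.81&1.78&1.78&1.8\\
7&2&2.04&2.00&2.00&2.06\\
8&2.21&2.24&2.21&2.23&2.28\\
9&2.41&2.43&2.41&--&2.41\\
10&2.60&2.59&2.59&--&2.60\\
\end{tabular}
\end{ruledtabular}
\label{tab}
\end{table}

\end{document}
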